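\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\mean}{\operatorname{\mathbb{E}}}
\newcommand{\ns}{\overset{\circ}{n}_{\mathrm{s}}}
\newcommand{\nt}{n_{\mathrm{t}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{A short existence proof for the completely random T-tessellation and its Gibbsian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2013, Ki\^eu, Adamczyk-Chauvat, Monod and Stoica defined random T-tessellations by summing over all tessellations carried by a Poisson line pattern. Their main theorem states that this sum has a finite mean for every stable weight. It rests on a counting bound which Kahn obtained by encoding tessellations and analysing a reconstruction algorithm. A short and self-contained proof is given here. Its only tool is the deletion of a segment, followed by the prolongation of the segments it was blocking. Used twice, this operation gives a recursive inequality for the number of T-tessellations on $k$ lines, and the theorem follows by the ratio test. The same inequality bounds that number by $(Ck/\log k)^k$ for lines in general position, which sharpens Kahn's estimate and is optimal up to the constant $C$.
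\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Tessellations whose vertices are all T-shaped serve as models for planar patterns such as agricultural landscapes. A random model of this kind appears among the planar graphs of Arak, Clifford and Surgailis \cite{acs}. Ki\^eu, Adamczyk-Chauvat, Monod and Stoica \cite{kams} later introduced the completely random T-tessellation (CRTT) and a large family of Gibbs models built on it. The existence of these models is the content of \cite[Theorem~1]{kams}, which says that their normalizing constants are finite.

The difficulty is combinatorial. One needs to know that the number of T-tessellations on $k$ given lines is $O(\delta^k k!)$ for every $\delta>0$. In \cite{kams} this is taken from Kahn \cite{kahn}, who bounds that number by
\begin{equation}
  \label{eq:kahn}
  C_\epsilon^k\left(\frac{k}{(\log k)^{1-\epsilon}}\right)^{k-k/\log k}
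\end{equation}
for every $\epsilon>0$. Kahn records the left ends of some of the segments, together with several counters. He rebuilds the tessellation by an algorithm which alternates backward and forward sweeps. The analysis of the algorithm requires a list of invariants, and a further argument selects the ends that can be left unrecorded. We know of no other earlier proof.

Our proof involves neither an encoding of whole tessellations nor a reconstruction algorithm. It compares tessellations on $k$ lines with tessellations on $k-1$ and $k-2$ lines. The idea of removing an element of low degree and counting the ways to put it back is borrowed from the work of Santos and Seidel \cite{ss} on triangulations. Ackerman, Barequet and Pinter \cite{abp} adapted it to rectangulations, in which each segment has to contain a prescribed point. Our deletion operator is theirs, transposed to arbitrary directions. Without prescribed points, one deletion only gives a bound of the form $C^kk!$, which is too weak. The new step is a second deletion, in which the line removed first supplies the missing prescribed point.

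Section~\ref{sec:space} fixes the notation and describes the deletion operator. The recursive inequality is stated in Section~\ref{sec:count}. Section~\ref{sec:random} contains the existence theorem and two examples showing its limits. Random objects are printed in bold. The detailed proofs are collected in three short appendices, and they use no result of \cite{kams} or \cite{kahn}.

\section{T-tessellations on a given line pattern}
\label{sec:space}

Let $D$ be a compact convex polygon with non-empty interior and perimeter $l(D)$. A \emph{T-tessellation} of $D$ is a finite polygonal tessellation with two properties. At each vertex other than a corner of $D$, exactly three edges meet and two of them are aligned. No line carries two distinct \emph{segments}, a segment being a maximal union of aligned contiguous edges. From now on only internal segments, those not contained in $\partial D$, are called segments. Their number in a tessellation $T$ is $\ns(T)$.

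A finite set $L$ of lines is \emph{generic} if each line meets the interior of $D$ and avoids its corners, no two lines meet on $\partial D$, and no three lines are concurrent. Subsets of a generic set are generic. Let $\cT(L)$ be the set of T-tessellations whose segments are supported by exactly the lines of $L$, and let $\nt(L)$ be its size.

For generic $L$, an element of $\cT(L)$ is the same thing as a family of closed segments $s_\ell\subset\ell\cap D$ of positive length, one for each $\ell\in L$, such that
\begin{enumerate}
\item[(T1)] the (relative) interiors of the segments are pairwise disjoint;
\item[(T2)] each end of a segment lies on $\partial D$ or in the interior of another segment.
\end{enumerate}
Indeed, the segments of a T-tessellation satisfy both conditions. Conversely, such a family cuts $D$ into cells without reflex angles, hence into convex polygons, and by genericity all the vertices it creates are T-shaped.

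Let $N_k$ be the maximum of $\nt(L)$ over generic sets of $k$ lines. It is finite because each end of a segment has at most $k+1$ possible positions. Note that $N_0=N_1=1$.

The \emph{degree} $d_\ell(T)$ is the number of segments of $T$ having an end in the interior of $s_\ell$. There are $2k$ ends and each is counted at most once, so the degrees sum to at most $2k$. Hence, for every $M>0$,
\begin{equation}
  \label{eq:degree}
  \#\{\ell\in L: d_\ell(T)\geq M\}\leq \frac{2k}{M}.
\end{equation}

The merge operator of \cite{kams} removes a segment of degree $0$. The next operator applies to any segment.

\begin{definition}
  Let $L$ be generic, with its lines put in some fixed order. Let $\ell\in L$ and $T\in\cT(L)$. Erase $s_\ell$, so that $d_\ell(T)$ segments are left with a free end. Taking these segments in order, prolong each one beyond its free end until it first meets $\partial D$ or another segment of the current family. The resulting family is denoted by $R_\ell T$.
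\end{definition}

For $T'\in\cT(L\setminus\{\ell\})$, let $\chi(\ell,T')$ be the number of segments of $T'$ that meet the line $\ell$. They cut the chord $\ell\cap D$ into $\chi(\ell,T')+1$ closed intervals, called the \emph{pieces} of $\ell$ in $T'$.

\begin{proposition}
  \label{prop:deletion}
  Let $L$ be generic and $\ell\in L$.
  \begin{enumerate}
  \item For every $T\in\cT(L)$, the family $R_\ell T$ belongs to $\cT(L\setminus\{\ell\})$, and $s_\ell$ is a union of $d_\ell(T)+1$ consecutive pieces of $\ell$ in $R_\ell T$.
  \item Let $T'\in\cT(L\setminus\{\ell\})$ and let $s$ be a union of $d+1$ consecutive pieces of $\ell$ in $T'$. At most $2^d$ tessellations $T\in\cT(L)$ satisfy $R_\ell T=T'$ and $s_\ell=s$.
  \end{enumerate}
\end{proposition}

To undo a deletion, one draws $s$ again and trims each of the $d$ segments crossing it, on one side or the other. The details are in Appendix~\ref{app:deletion}.

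\begin{corollary}
  \label{cor:counts}
  Let $L$ be a generic set of $k$ lines and let $\ell\in L$.
  \begin{enumerate}
  \item[(a)] For each $T'\in\cT(L\setminus\{\ell\})$, at most $7(\chi(\ell,T')+1)$ tessellations $T\in\cT(L)$ satisfy $R_\ell T=T'$ and $d_\ell(T)\leq2$.
  \item[(b)] Let $p$ be a point of $\ell$ lying on no other line of $L$, and let $M\geq1$ be an integer. At most $M2^MN_{k-1}$ tessellations $T\in\cT(L)$ satisfy $p\in s_\ell$ and $d_\ell(T)<M$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  (a) A union of $d+1$ consecutive pieces is determined by $d$ and its first piece, and $2^0+2^1+2^2=7$.

  (b) There are at most $N_{k-1}$ choices for $R_\ell T$. For each of them, $p$ lies in at most one piece, hence in at most $d+1$ unions of $d+1$ consecutive pieces. Finally $\sum_{d=0}^{M-1}(d+1)2^d\leq M2^M$.
\end{proof}

\section{The number of T-tessellations}
\label{sec:count}

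The two parts of Corollary~\ref{cor:counts} combine into a recursive inequality.

\begin{proposition}
  \label{prop:recursion}
  For all integers $k\geq2$ and $M\geq1$,
  \begin{equation}
    \label{eq:recursion}
    N_k\leq 21\left(1+\frac{2k}{M}\right)N_{k-1}+21(k-1)M2^M N_{k-2}.
  \end{equation}
  Consequently, with $M_j=\max\{1,\lfloor\log_{16}j\rfloor\}$,
  \begin{equation}
    \label{eq:product}
    \frac{N_k}{k!}\leq\prod_{j=1}^k\frac{64}{M_j},\qquad k\geq0.
  \end{equation}
\end{proposition}

The proof is given in Appendix~\ref{app:recursion}. By part (a), putting a line back costs about as many choices as there are segments across it. Few of those segments have a high degree. The others pass through a known point, so that part (b) applies to them.

Since $\log(j+1)\leq6M_j$ and $j/\log(j+1)$ increases with $j$, inequality \eqref{eq:product} also gives
\begin{equation}
  \label{eq:sharp}
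  N_k\leq\prod_{j=1}^k\frac{384\,j}{\log(j+1)}\leq\left(\frac{384\,k}{\log(k+1)}\right)^k,\qquad k\geq1.
\end{equation}
Thus, for generic lines, \eqref{eq:kahn} holds even with $\epsilon=0$.

\section{Existence of the completely random and Gibbs models}
\label{sec:random}

Let $\mathbf{L}$ be the set of lines hitting $D$ in a stationary isotropic Poisson line process of unit intensity. Two facts about it are needed: it is almost surely generic, and its size is Poisson distributed with mean $\lambda=l(D)/\pi$.

\begin{definition}
  A measurable functional $F\geq0$ on the T-tessellations of $D$ is \emph{stable} when, for some constant $K>0$, the bound $F(T)\leq K^{\ns(T)}$ holds for all $T$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1]{kams}}]
  \label{thm:main}
  For every stable functional $F$ and every $x\geq0$,
  \begin{equation}
    \label{eq:main}
    \mean\sum_{T\in\cT(\mathbf{L})}F(T)^x<\infty.
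  \end{equation}
  If $F$ is positive and $1/F$ is stable too, then \eqref{eq:main} holds for every real $x$.
\end{theorem}

Appendix~\ref{app:main} derives the theorem from \eqref{eq:product}. The case $F\equiv1$ shows that the measure $A\mapsto\mean\#(\cT(\mathbf{L})\cap A)$ is finite. Its normalization is the CRTT distribution. The case $x=1$ shows that every stable unnormalized density is integrable with respect to that distribution, as required for the Gibbs models.

In \cite{kams} the conclusion is stated for all real $x$, with no condition on $1/F$. However, the proof there begins with the bound $F(T)^x\leq K^{x\ns(T)}$, which stability provides only for $x\geq0$. The next example shows that negative exponents do need an extra hypothesis.

\begin{example}
  The functional $F(T)=\exp(-\ns(T)^2)$ is stable. Every generic $L$ carries at least one T-tessellation, obtained by using its lines one after another to split a cell. Hence for $x<0$ the mean in \eqref{eq:main} is at least $e^{-\lambda}\sum_k\lambda^ke^{|x|k^2}/k!$, which is infinite.
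\end{example}

The second example, which plays no part in the proof, shows that \eqref{eq:sharp} has the right order, even on average. It is a random version of the grid pattern used in \cite{kahn} for a lower bound.

\begin{example}
  \label{ex:lower}
  Condition $\mathbf{L}$ on having $k\geq3$ lines, so that they are independent and identically distributed, and put $a=\lceil k/\log k\rceil$. Choose Cartesian coordinates, with a suitable unit, such that $[0,1]^2$ lies in the interior of $D$. Consider the following event. For each $i\leq a$, the chord of the $i$th line lies in the horizontal strip $(i-1)/a<y<i/a$. Each of the other lines meets both horizontal sides of $[0,1]^2$. The first requirement allows intervals of length of order $1/a$ for the slope and the intercept. So the event has probability at least $c^ka^{-2a}$, where $c>0$ depends only on $D$.

  On this event the first $a$ chords are disjoint, and every other line crosses all of them. Draw these chords in full, then use the other lines one after another to split a cell. There are more than $a$ choices each time, so $\nt(\mathbf{L})\geq a^{k-a}$. Since $a\log a\leq2k$,
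  \begin{equation*}
    N_k\geq\mean\left(\nt(\mathbf{L})\mid\#\mathbf{L}=k\right)\geq c^ka^{k-3a}\geq\left(\frac{ce^{-6}k}{\log k}\right)^k.
  \end{equation*}
\end{example}

\section{Discussion}

The proof depends on two features of T-tessellations: the mean degree is at most $2$, and a segment can be removed by a repair that affects only the segments it blocks. Lengths, angles and areas never enter. Like Kahn's argument, it therefore applies to any Poisson line process that is almost surely generic and has finitely many lines hitting $D$, whether or not it is homogeneous or isotropic.

No effort was made to optimize the constants. Two questions are left open:
\begin{itemize}
\item By \eqref{eq:sharp} and Example~\ref{ex:lower}, the sequence $N_k^{1/k}(\log k)/k$ stays between two positive constants for $k\geq3$. Does it converge?
\item The lower bound of Example~\ref{ex:lower} comes from a special event. What is the order of $\nt(L)$ for a typical pattern of $k$ random lines?
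\end{itemize}

\appendix

\section{Proof of Proposition \ref{prop:deletion}}
\label{app:deletion}

Once $s_\ell$ is erased, (T1) holds, and (T2) holds except at the free ends, all of which lie on $\ell$. We check that each prolongation preserves this situation and removes one free end.

Let $p$ be the free end of the segment carried by a line $m$. By genericity, $p$ is interior to $D$ and lies on no other current segment. So the prolongation stops at a point $q\neq p$. It meets no other segment before $q$, hence (T1) is preserved. Suppose that $q\notin\partial D$. Then $q$ lies on a current segment $s'$, carried by a line $m'\neq m$, and $m$ and $m'$ are the only lines of $L$ through $q$. In particular $q\notin\ell$, so $q$ is not a free end. If $q$ were an end of $s'$, then by (T2) it would have belonged to the segment on $m$ before the prolongation, which is false. So $q$ is interior to $s'$, and (T2) holds at $q$. The other ends keep property (T2), because segments only grow. After the last prolongation we obtain $R_\ell T\in\cT(L\setminus\{\ell\})$.

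Each prolonged segment crosses $\ell$ at its former free end, which is interior to $s_\ell$. The other segments are unchanged, and by (T1) they miss the interior of $s_\ell$. Thus the segments of $R_\ell T$ meet the interior of $s_\ell$ in exactly $d_\ell(T)$ points. By (T2), each end of $s_\ell$ lies on $\partial D$ or on a segment of $R_\ell T$. This proves the first assertion.

Now suppose that $R_\ell T=T'$ and $s_\ell=s$. By the previous paragraph, the prolonged segments are exactly the $d$ segments of $T'$ that meet the interior of $s$. The line $\ell$ divides each of them into two parts, one of which is the original segment of $T$. All the other segments of $T'$ are segments of $T$. So $T$ is determined by $d$ binary choices. \qed

\section{Proof of Proposition \ref{prop:recursion}}
\label{app:recursion}

Let $L$ be a generic set of $k\geq2$ lines. By \eqref{eq:degree}, each $T\in\cT(L)$ has at least $k/3$ segments of degree at most $2$. Counting the pairs $(T,\ell)$ with $d_\ell(T)\leq2$ by means of Corollary~\ref{cor:counts}(a), we get
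\begin{equation}
  \label{eq:first}
  \frac{k}{3}\,\nt(L)\leq7\sum_{\ell\in L}\ \sum_{T'\in\cT(L\setminus\{\ell\})}\bigl(1+\chi(\ell,T')\bigr).
\end{equation}
Fix $\ell$ and put $L'=L\setminus\{\ell\}$. The sum $\sum_{T'}\chi(\ell,T')$ counts the pairs $(T',m)\in\cT(L')\times L'$ such that the segment of $T'$ on $m$ meets $\ell$. These pairs are of two kinds.
\begin{itemize}
\item Pairs with $d_m(T')\geq M$. By \eqref{eq:degree} there are at most $2k/M$ of them for each $T'$, hence at most $(2k/M)N_{k-1}$ in all.
\item Pairs with $d_m(T')<M$. There are at most $k-1$ choices for $m$. The segment on $m$ must contain the point $\ell\cap m$, which lies on no other line of $L'$. Corollary~\ref{cor:counts}(b), applied to $L'$, $m$ and this point, leaves at most $M2^MN_{k-2}$ choices for $T'$.
\end{itemize}
The inner sum in \eqref{eq:first} is therefore at most
\begin{equation*}
  N_{k-1}+\frac{2k}{M}N_{k-1}+(k-1)M2^MN_{k-2}
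\end{equation*}
for each of the $k$ lines $\ell$. This proves \eqref{eq:recursion}.

Let $u_k=N_k/k!$ and let $v_k$ be the product in \eqref{eq:product}. We show that $u_k\leq v_k$ by induction, the cases $k=0$ and $k=1$ being clear. For $k\geq2$ take $M=M_k$. Then $M^32^M\leq k$: this is obvious if $M=1$, and otherwise $M^32^M\leq16^M\leq k$. Dividing \eqref{eq:recursion} by $k!$ gives
\begin{equation*}
  u_k\leq21\left(\frac1k+\frac2M\right)u_{k-1}+\frac{21M2^M}{k}\,u_{k-2}
  \leq\frac{63}{M}\,u_{k-1}+\frac{21}{M^2}\,u_{k-2}.
\end{equation*}
We have $v_{k-1}=(M/64)v_k$, and $v_{k-2}\leq(M/64)^2v_k$ because $M_{k-1}\leq M$. Hence
\begin{equation*}
  u_k\leq\left(\frac{63}{64}+\frac{21}{64^2}\right)v_k\leq v_k,
\end{equation*}
which proves \eqref{eq:product}. \qed

\section{Proof of Theorem \ref{thm:main}}
\label{app:main}

In both cases of the theorem there is a constant $A>0$ such that $F(T)^x\leq A^{\ns(T)}$ for all $T$. A tessellation on $k$ lines has $k$ segments, and $\mathbf{L}$ is almost surely generic. By \eqref{eq:product},
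\begin{equation*}
  \mean\sum_{T\in\cT(\mathbf{L})}F(T)^x
  \leq\sum_{k\geq0}e^{-\lambda}\frac{\lambda^k}{k!}A^kN_k
  \leq e^{-\lambda}\sum_{k\geq0}\ \prod_{j=1}^k\frac{64\lambda A}{M_j}.
\end{equation*}
The ratio of consecutive terms of the last series is $64\lambda A/M_k$, which tends to $0$. So the series converges. \qed

\end{document}
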